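\documentclass[a4paper,11pt]{article}
\usepackage{fullpage}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\kk}{\Bbbk}
\newcommand{\vSH}{\check{SH}}
\newcommand{\hW}{\widehat W}
\newcommand{\mcA}{\mathcal A}
\newcommand{\mcB}{\mathcal B}
\newcommand{\mcC}{\mathcal C}
\newcommand{\mcI}{\mathcal I}
\newcommand{\mcN}{\mathcal N}
\newcommand{\Mbar}{\overline{\mathcal M}}
\newcommand{\dd}{\partial}
\newcommand{\eps}{\varepsilon}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}

\title{Periodic Reeb flows and positive loops:\\ symplectic homology with integer and torsion coefficients}
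\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
On every Liouville domain whose boundary has periodic Reeb flow, we show that the principal orbit defines a class $s$ in symplectic homology with integer coefficients. Over any Noetherian ring $R$, symplectic homology is finitely generated over $R[s]$, and Rabinowitz--Floer homology is obtained from it by extending scalars to $R((s^{-1}))$. Nothing is assumed about indices, fundamental groups or Chern classes. For graded domains and fields of positive characteristic, we also replace the periodic Reeb flow by an arbitrary positive loop of contactomorphisms with nonzero Maslov index.
\end{abstract}

\section{Introduction}

The symplectic homology $SH(W)$ of a Liouville domain $W^{2n}$ is a ring under the pair-of-pants product. So is its $\bigvee$-shaped variant $\vSH(W)$, which is a model for Rabinowitz--Floer homology, and there is a ring homomorphism $f\colon SH(W)\to\vSH(W)$, see \cite{CFO,CO}. Both groups usually have infinite rank, and one would like to know when the product reduces them to a finite amount of data.

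One source of such a reduction is a loop $g$ of contactomorphisms of $\Sigma=\dd W$, for instance a periodic Reeb flow. If the loop extends over the filling, it gives a unit by the construction of Seidel and Ritter \cite{Se1,Ri}. Periodic Reeb flows rarely extend over Liouville fillings. The closest results which do without an extension are the following.
\begin{itemize}
\item Uebele \cite{Ue} considers periodic Reeb flows on simply-connected $\Sigma$ with $c_1=0$ whose orbits all have Conley--Zehnder index greater than $3$. He proves that $\vSH_*$ with $\ZZ_2$-coefficients is free of finite rank over $\ZZ_2[s,s^{-1}]$ if the Maslov index $I(g)$ is nonzero, and over $\ZZ_2((s^{-1}))$ otherwise. Here $s$ is the class of the principal orbit. Given a filling with $c_1=0$, the bound $3-n$ suffices when $I(g)\neq0$. He conjectures that the conclusion holds for all Brieskorn manifolds.
\item Bae, Kang and Kim \cite{BKK} obtain a module structure over Laurent polynomials for monotone prequantization bundles.
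\item Gathercole and Simeonov \cite{GS} prove that $\vSH_*$ is periodic when $W$ compactifies to an orbifold pair $(\mathcal X,\mathcal D)$ with $c_1(\mathcal X)=\lambda\mathcal D$ and $\lambda>1$.
\item Ganatra and Pomerleano \cite{GP} prove that the ring $SH$ is finitely generated for complements of ample normal crossings divisors with connected strata. Pomerleano \cite{Po} does so for affine log Calabi--Yau varieties, with field coefficients.
\end{itemize}

Our first theorem treats all Liouville domains with periodic Reeb flow, over the integers. We write $\vSH$ for the group in which the limits over action windows are taken without fixing a degree, and $\vSH_*$ for the graded group in which they are taken in each degree. Gradings always refer to a chosen trivialization of the canonical bundle. The \emph{product degree} is the Conley--Zehnder index minus $n$.

\begin{thm}\label{thm_main}
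Let $W$ be a Liouville domain such that the time-one map of the Reeb flow $g$ on $\Sigma$ is the identity. There is a class $s\in SH(W;\ZZ)$ of even product degree such that the following holds with coefficients in any commutative Noetherian ring $R$.
\begin{enumerate}[(a)]
\item Multiplication by $s$ gives isomorphisms $\vSH^{(a,b)}(W)\to\vSH^{(a+1,b+1)}(W)$, and $f(s)$ is a unit.
\item $SH(W)$ is a finitely generated module over the polynomial ring $R[s]$.
\item The map $f$ induces an isomorphism
\[
 SH(W)\otimes_{R[s]}R((s^{-1}))\stackrel{\cong}{\longrightarrow}\vSH(W).
\]
\item If $c_1(W)=0$ and $\Sigma$ is connected, $s$ can be chosen homogeneous of product degree $2I(g)$. If moreover $I(g)\neq0$, then $\vSH_*(W)\cong SH_*(W)[s^{-1}]$.
\end{enumerate}
\end{thm}

Thus the ring $\vSH(W)$ is determined by $SH(W)$ and $s$. For Brieskorn--Pham singularities, a description by localization appears on the categorical level in the work of Lekili and Ueda \cite{LU}, who use mirror symmetry.

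\begin{cor}\label{cor_main}
Let $W$ be as in Theorem~\ref{thm_main}.
\begin{enumerate}[(a)]
\item Over any field $\kk$, the space $\vSH(W)$ has finite dimension $d\leq\dim_\kk\vSH^{[0,1)}(W)$ over $\kk((s^{-1}))$, and $SH(W)/\ker f$ is free of rank $d$ over $\kk[s]$. In the situation of (d) with $I(g)\neq0$, the module $\vSH_*(W)$ is free of rank $d$ over $\kk[s,s^{-1}]$.
\item A single positive integer annihilates all torsion in $SH(W;\ZZ)$ and in $\vSH(W;\ZZ)$.
\end{enumerate}
\end{cor}

For $\kk=\ZZ_2$, part (a) is the conclusion of Uebele's theorem, and it proves his conjecture. The number $d$ depends on the characteristic, as we will see for cotangent bundles of spheres.

Our second theorem drops the periodicity of the Reeb flow. A loop of contactomorphisms is \emph{positive} if its contact Hamiltonian is positive. It need not be a circle action or preserve any contact form. Positive loops are known to restrict the growth of Floer homology \cite{AF,Ul,MU}. We show that they also govern the product.

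\begin{thm}\label{thm_loops}
Let $W$ be a Liouville domain with $c_1(W)=0$ and connected boundary, and let $g$ be a positive loop of contactomorphisms of $\Sigma$ with $I(g)\neq0$. Take coefficients in a field $\kk$ of characteristic $p>0$. Then there are a power $N$ of $p$ and a class $s\in SH_*(W)$ of product degree $2NI(g)$ such that $SH_*(W)$ is finitely generated over $\kk[s]$, and
\[
 \vSH_*(W)\cong SH_*(W)[s^{-1}]
\]
is free of finite rank over $\kk[s,s^{-1}]$.
\end{thm}

In both theorems, the task is to show that the class of the loop, which is easily defined in a short action window, survives all differentials to orbits of lower action. For Theorem~\ref{thm_main}, we count sections of a fibration over $\CC$ with fibre $\hW$ and one singular fibre, whose monodromy is the fibered Dehn twist. Section counts of this kind go back to Seidel \cite{Se2}, and the fibration fills the open book studied in \cite{CDK}. Its orbifold points all lie in the singular fibre, so they can be resolved without changing the other fibres. We then read off the section count from the Floer differential of the total space, in the spirit of \cite{McL}. This lets us quote the integral Floer theory of Bai and Xu \cite{BX1,BX2} for closed manifolds, which deals with multiply covered spheres. Theorem~\ref{thm_loops} uses no virtual techniques. It rests on the familiar fact that a derivation kills $p$-th powers.

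Unlike \cite{Ue}, we always assume a filling, and we do not claim that $s$ is canonical. We leave open whether Theorem~\ref{thm_loops} has an analogue in characteristic zero or for $I(g)=0$.

Section~\ref{sec_product} sets up the product structures and reduces invertibility to the existence of a \emph{principal class}. Section~\ref{sec_periodic} constructs this class for periodic Reeb flows and proves Theorem~\ref{thm_main} and Corollary~\ref{cor_main}. Section~\ref{sec_loops} proves Theorem~\ref{thm_loops}, and Section~\ref{sec_examples} contains examples.

\section{Product structures twisted by a loop}\label{sec_product}

\subsection{Conventions}

The completion $(\hW,\omega=d\lambda)$ contains $((0,\infty)\times\Sigma,r\alpha)$ as the complement of its skeleton, on which we put $r=0$. We fix $\eps>0$ smaller than a quarter of every Reeb period. Our conventions are
\[
 \iota_{X_H}\omega=-dH,\qquad \mcA_H(x)=\int x^*\lambda-\int H_t(x)\,dt,\qquad \dd_\sigma u+J_t(\dd_tu-X_H)=0 .
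\]
A Floer cylinder goes \emph{from} its limit at $\sigma=+\infty$ \emph{to} its limit at $\sigma=-\infty$, and its energy is the drop in action. Signs are defined by orientation lines \cite{Ab}. These depend only on the linearized operators, so the changes of trivialization used below preserve them.

The ends of action windows are always taken outside the action spectrum. We write $(a,0]$ for $(a,\eps')$ with $\eps'>0$ arbitrarily small, and $[k,l)$ for $(k-\eps',l-\eps')$. The map $f$ is induced by maps $SH^{(a,b)}\to\vSH^{(a,b)}$. They respect products and the exact sequences of windows, and they are isomorphisms for $a>0$, see \cite{CFO,CO}.

\subsection{The twisted groups}

Let $g_t$ be a loop of contactomorphisms based at the identity. Its lift to $(0,\infty)\times\Sigma$, also denoted by $g_t$, is generated by a Hamiltonian $K_t$ which is homogeneous in $r$. Cut $K_t$ off to a Hamiltonian $\kappa_t$ which is constant near the skeleton, and let $\psi_t$, $t\in\RR$, be its flow. We arrange that $\psi_t=g_t$ on $\{r\geq\frac14\}$. Then $\tau=\psi_1$ is the identity on this set, and $\psi_{t+1}=\psi_t\tau$.

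If $H$ is constant on $\{r\leq\frac14\}$, with flow $\varphi_H^t$, and $k\in\ZZ$, put
\[
 H^{(k)}_t=k\kappa_{kt}+H\circ\psi_{kt}^{-1}.
\]
This Hamiltonian is $1$-periodic and generates $\psi_{kt}\varphi_H^t$. The substitution $u=\psi_{kt}w$ turns its Floer cylinders into solutions of the Floer equation of $H$ with $w(\sigma,t)=\tau^kw(\sigma,t+1)$. So we are dealing with the Floer homology of the compactly supported map $\tau^k$, as in \cite{Ul}. In the region $\{r\geq\frac14\}$, the orbits $w$, their actions and the Floer equation are those of $H$.

Let $F_k(c)=HF(H^{(k)})$ for $H$ of slope $c$ at infinity. Fix $L\geq1$, let $S=[1,L]\times\Sigma$, and define
\[
 A_k^{(a,b)}=\varinjlim_H HF^{(a,b)}(H^{(k)}).
\]
Here $H$ runs through the usual $\bigvee$-shaped Hamiltonians with bottom $S$. They are close to zero and nonpositive on $S$, steep on both sides of $S$, and equal to a large constant on $\{r\leq\frac12\}$. For $L=1$ we have $A_0^{(a,b)}=\vSH^{(a,b)}(W)$. The orbits in the support of $\tau$ eventually leave every window, and the constructions of \cite{CFO,CO} give the following structures.

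\begin{enumerate}[(P1)]
\item For $a<b<c$ there is an exact triangle $A_k^{(a,b)}\to A_k^{(a,c)}\to A_k^{(b,c)}\to A_k^{(a,b)}$.
\item For $a<0$ there is an exact triangle $F_k(a)\to F_k(\eps)\to A_k^{(a,0]}\to F_k(a)$, natural in $a$ with respect to continuation maps.
\item There are associative products
\[
 A_k^{(a,b)}\otimes A_l^{(a',b')}\longrightarrow A_{k+l}^{(\max\{a+b',\,a'+b\},\,b+b')},
\]
induced by filtered chain maps, with a unit in $A_0$. For $k=l$ they are graded commutative.
\end{enumerate}

For (P2), continue $H$ linearly from the point of its convex part where the slope is $a$. The remaining orbits are those of action less than $a$, and by the maximum principle the cylinders between them do not change. Hence $HF^{(-\infty,a)}(H^{(k)})=F_k(a)$, and likewise for $\eps$.

The product in (P3) counts sections of the flat $\hW$-bundle over the pair of pants with monodromies $\tau^k,\tau^l,\tau^{k+l}$. The Hamiltonian term is $H\beta$, where $\beta$ is closed with periods $1,1,2$. The curvature vanishes, so the energy is again the drop in action. For $k=l$, exchanging the inputs changes the product by the action of $\tau^k$ on one factor. This action is the shift $t\mapsto t-1$ on solutions $w$. It is homotopic to the identity through shifts, which preserve the action, and this gives commutativity.

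\begin{example}\label{ex_periodic}
Let $g$ be a periodic Reeb flow, so that $K_t=r$. We take $L=1$ and a convex function $\kappa=\kappa(r)\geq r$ which equals $\frac18$ for $r\leq\frac1{16}$ and $r$ for $r\geq\frac15$. Then $H^{(k)}=H+k\kappa$, and the functions $H^{(k)}-k$ are again cofinal in the definition of $\vSH$. Therefore
\begin{equation}\label{eq_shift}
 A_k^{(a,b)}=\vSH^{(a+k,b+k)}(W),\qquad F_1(\eps)=SH^{(-\infty,1+\eps)}(W).
\end{equation}
The flat bundle in (P3) is trivialized by $\psi_\vartheta$, where $\vartheta$ is a circle-valued function of degrees $k,l,k+l$ at the three ends. The Hamiltonian term becomes $H\beta+\kappa\,d\vartheta$. This is an admissible choice for the usual filtered product, so \eqref{eq_shift} respects products.
\end{example}

\subsection{Principal classes}

\begin{lem}\label{lem_level}
There is a ring isomorphism $\bigoplus_kA_k^{(-\eps,0]}\cong H^*(\Sigma)[z,z^{-1}]$ which sends the $k$-th summand to $H^*(\Sigma)z^k$.
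\end{lem}

\begin{proof}
For finitely many values of $k$, a fixed steep $H$ with minimum set $S$ computes these groups, since no orbit crosses the ends of the window when $H$ is made steeper. Its only orbits in the window are the points of $S$. After a small perturbation, all cylinders and pairs of pants between the resulting orbits have small energy. As the perturbation tends to zero, they converge to solutions of energy zero, and these take values in $S$. So they stay near $S$, where $\tau$ is the identity. The moduli spaces are therefore the same for all twists. Without twists, they compute $H^*(S)=H^*(\Sigma)$ with its cup product.
\end{proof}

\begin{defn}
The \emph{leading term} of a class $s\in F_k(\eps)$ is its image in $A_k^{(-\eps,0]}=H^*(\Sigma)z^k$. We call $s$ \emph{principal} if its leading term is a unit, that is, if its component in $H^0(\Sigma)$ is a unit.
\end{defn}

By (P2), a class $s\in F_k(\eps)$ defines compatible elements of all $A_k^{(a,0]}$. So it can be multiplied with classes in any window.

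\begin{lem}\label{lem_iso}
If $s\in F_k(\eps)$ is principal, multiplication by $s$ is an isomorphism $A_l^{(a,b)}\to A_{k+l}^{(a,b)}$ for all $l$ and all finite $a<b$.
\end{lem}

\begin{proof}
If $b-a<\eps$, then (P3) makes $\bigoplus_lA_l^{(a,b)}$ a unital module over the ring of Lemma~\ref{lem_level}. The class $s$ acts through its leading term, which is invertible. A general window can be subdivided into short ones. Multiplication by $s$ comes from a filtered chain map, so it commutes with (P1), and the five lemma applies.
\end{proof}

\section{Periodic Reeb flows}\label{sec_periodic}

In this section $g$ is a periodic Reeb flow, and $\kappa$ is as in Example~\ref{ex_periodic}.

\subsection{Input from the closed case}

Let $M$ be a closed symplectic manifold, $H$ a nondegenerate Hamiltonian and $J_t$ any loop of compatible almost complex structures. A \emph{stable trajectory} is a chain of Floer cylinders with trees of holomorphic spheres attached. For contractible $1$-periodic orbits $x,y$, let $\Mbar(x,y;E)$ be the space of stable trajectories from $x$ to $y$ with total energy $E$ and total index one, modulo reparametrization.

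\begin{thm}[Bai--Xu]\label{thm_BX}
Fix an energy bound. For energies below this bound there are integers $n(x,y;E)$ with the following properties.
\begin{enumerate}[(i)]
\item $\sum_y\sum_{E_1+E_2=E}n(x,y;E_1)\,n(y,x';E_2)=0$ for all $x,x',E$.
\item If $\Mbar(x,y;E)$ is empty, then $n(x,y;E)=0$.
\item If $\Mbar(x,y;E)$ consists of regular unbroken cylinders without spheres, then $n(x,y;E)$ is their usual signed count.
\end{enumerate}
\end{thm}

These integers are the coefficients of the differential in \cite[Theorem~A]{BX2}, which builds on \cite{BX1} and on a proposal of Fukaya and Ono \cite{FO}. Property (i) is $\dd^2=0$. The other two come from the definition of the coefficients. The moduli space is the zero set of a section in an oriented Kuranishi chart, and one counts the zeros with trivial isotropy of a perturbation of this section. The perturbations can be taken $C^0$-small for the finitely many moduli spaces below the energy bound. They then create no zeros in case (ii). In case (iii), the zeros are interior, transverse and without isotropy, so their signed count is unchanged.

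We also use the theorem of Niederkr\"uger and Pasquotto \cite[Theorem~2]{NP}. It says that a compact symplectic quotient by a circle at a regular value can be turned into a smooth symplectic manifold by a modification in an arbitrarily small neighbourhood of its singular set.

\subsection{A fibration with one singular fibre}

Write points of $\CC$ as $\sqrt{\rho/\pi}\,e^{2\pi i\theta}$, so that $\omega_\CC=d\rho\wedge d\theta$. Consider
\[
 \{(w,y,\theta)\in\hW\times\RR\times S^1\mid y>r(w)\}\qquad\text{with the form }\lambda+y\,d\theta .
\]
Glue $(0,\infty)\times\Sigma\times\CC$ to it along $\{\rho>0\}$ by the map
\[
 (r,x,\rho,\theta)\longmapsto\big((r,g_{-\theta}x),\,r+\rho,\,\theta\big).
\]
This map pulls the form back to $r\alpha+\rho\,d\theta$, so we get an exact symplectic manifold $Z$. The function $y\colon Z\to(0,\infty)$ is smooth and proper, and it generates a circle action. It is homogeneous under the Liouville flow and hence has no critical points.

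Let $h\colon S^2\to[\frac1{64},2]$ be the moment map of the rotation. The reduction of $Z\times S^2$ at $y-h=0$ is a compact orbifold which contains $\{\frac1{64}<y<2\}\subset Z$ in its smooth part. Resolving it gives a closed symplectic manifold
\[
 V\cup\{\tfrac1{32}\leq y\leq1\}\cup V'.
\]
We put $Y=V\cup\{y\geq\frac1{32}\}$. Every compact subset of $Y$ embeds into a closed symplectic manifold of the same dimension, because a rescaled copy of $V'$ caps off any large level of $y$.

On $\{y>\kappa(r)\}$, define a map to $\CC$ by $\rho=y-\kappa(r)$ and the angle $\theta$. Extend it by zero to a continuous map on $Y$. Then compose it with an area-preserving diffeomorphism, supported in $\{\rho<1\}$, which moves the origin to a point $z_*$ with $\rho(z_*)=\frac12$. We call the result $\Pi\colon Y\to\CC$. It has three properties.

\begin{enumerate}[(Y1)]
\item Over $\CC\setminus\{z_*\}$, it is locally the projection of a symplectic product with fibre $\hW$. The transition maps between these \emph{flat charts} are powers of $\tau$.
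\item The part $\{r\geq\frac14\}$ of $Y$ is the product $([\frac14,\infty)\times\Sigma)\times\CC$, compatibly with the flat charts.
\item Let $\gamma$ be the loop $\rho=2$, $\theta=-t$. Over $\gamma$, the flat coordinate $w'$ satisfies $w=\psi_tw'$.
\end{enumerate}
Indeed, the symplectic form on $\{y>\kappa\}$ is $d\lambda+d\kappa\wedge d\theta+d\rho\wedge d\theta$, and the first two terms are the pullback of $d\lambda$ under $w'=\psi_\theta(w)$.

\subsection{Floer data on the total space}

\emph{The base.} Choose a function $h_0(\rho)$ with $h_0(0)=0$ and the following slopes. On $[0,2)$ we require $-1<h_0'\leq0$, with $h_0'=0$ exactly on $[\frac13,\frac23]$. Further, $h_0'(2)=-1$ and $h_0''(2)<0$. Finally, $-2<h_0'<-1$ on $(2,\infty)$, with $h_0'=-\frac32$ on $[3,\infty)$. Let $b_0$ be the sum of $h_0$ and a term supported near $\rho=2$, which equals $-\delta\cos2\pi(\theta+t)$ close to this circle, for a small $\delta>0$. The $1$-periodic orbits of $b_0$ are the origin, the points of the \emph{plateau} $\{\frac13\leq\rho\leq\frac23\}$, the loop $\gamma$ and the opposite loop $-\gamma$.

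Let $b$ be a small radial perturbation of $b_0$ near the plateau which has negative slope there. Its only orbits are $0$, $\gamma$ and $-\gamma$, of Conley--Zehnder indices $-1$, $-2$ and $-3$. Its Floer cylinders of index one for the standard complex structure are regular, by automatic transversality for line bundles \cite[Proposition~2.2]{We}. Since the slope at infinity is $-\frac32$, the group $HF(b)$ is $\ZZ$ in degree $-3$. Hence
\begin{equation}\label{eq_base}
 \text{the signed count of cylinders for $b$ from $0$ to $\gamma$ is $\pm1$.}
\end{equation}
Denote their energy by $E_0$.

We need an action functional on the base which ignores the singular fibre. Let $\Delta$ be a small closed disc around $z_*$ in the interior of the plateau. Let $\zeta\colon\CC\to[0,1]$ be a nondecreasing function of $|z-z_*|$ which vanishes near $z_*$ and equals one outside $\Delta$. Let $\eta$ be the primitive of $\zeta\omega_\CC$ which is a multiple of the angular form around $z_*$ and vanishes near $z_*$. On bounded sets, $|\eta|\leq C\zeta$. For a loop $x$ in $Y$ with projection $v=\Pi\circ x$, put
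\[
 \mcB(x)=\int v^*\eta-\int b_0(t,v)\,dt .
\]
This is a smooth functional, since $\Pi^*\eta$ and $b_0\circ\Pi$ are smooth. For small $\Delta$ and $\delta$,
\[
 \mcB(-\gamma)<\mcB(\gamma)<\mcB(0)<\mcB(\text{plateau}).
\]
Fix a compact interval $\mcI$ which contains the two middle values in its interior and misses the other two. Fix also a thin compact tubular neighbourhood $\mcN\subset S^1\times\CC$ of the graphs of $0$ and $\gamma$. We write $\|\cdot\|_\zeta$ for the $L^2$-norm along $v$ with weight $\zeta(v)$.

\begin{lem}\label{lem_gap}
There is $c>0$ such that $\mcB(x)\in\mcI$ and $\|\dot v-X_{b_0}\|_\zeta\leq c$ force the graph of $v$ to lie in $\mcN$.
\end{lem}

\begin{proof}
Take a sequence of loops with $\mcB\in\mcI$ for which the norm tends to zero. Suppose first that they meet $\Delta$. Since $X_{b_0}$ vanishes near $\Delta$, they lie in shrinking neighbourhoods of $\Delta$. From $|\eta|\leq C\zeta$ we get $\int v^*\eta\to0$. So $\mcB$ tends to its value on the plateau, a contradiction. Thus the loops eventually avoid $\Delta$, and the norm is the ordinary one. They are bounded because the slope at infinity is not an integer. A subsequence converges uniformly to an orbit of $b_0$ with $\mcB\in\mcI$, which is $0$ or $\gamma$.
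\end{proof}

\emph{The fibre.} Start with a function of $r$ which is constant for $r\leq\frac14$, has slope in $(-\eps,0)$ on $(\frac14,1)$, and has a nondegenerate minimum at $r=1$. Beyond that point its slope lies in $(0,\eps]$ and is eventually $\eps$. Near $r=1$, add a small Morse function on $\Sigma$ with one local minimum on each component, all of the same value. Call the result $G$, and let $Q$ be its set of global minima. The only orbits of $G$ in $\{r\geq\frac12\}$ are its critical points on $\{r=1\}$.

Let $G_0$ and $G_1$ be small nondegenerate perturbations of $G$ and $G^{(1)}$, supported in $\{r<\frac12\}$. Then
\[
 HF(G_0)=F_0(\eps)=H^*(W),\qquad HF(G_1)=F_1(\eps).
\]
In both complexes, the orbits on $\{r=1\}$ have higher action than all others. For $G_1$ this uses $r\kappa'-\kappa\leq0$. As in Lemma~\ref{lem_level}, they span a quotient complex which is graded by the Morse index and computes $H^*(\Sigma)$, and the projection to it gives the leading term. Its part of index zero has basis $Q$. Consequently,
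\begin{equation}\label{eq_criterion}
 \text{an integral cycle is principal if and only if each $q\in Q$ has coefficient $\pm1$ in it.}
\end{equation}

\emph{The total space.} We choose a nondegenerate Hamiltonian $H$ and compatible $J_t$ on $Y$ as follows.
\begin{enumerate}[(H1)]
\item On $\{r\geq\frac12\}$ we have $H=G+b$ and $J_t=J'_t\oplus i$. Here $J'_t$ does not depend on the base point, and it is cylindrical for $\frac12\leq r\leq\frac34$ and for large $r$.
\item Over the support of $\zeta$ we have $J_t=J_{t,z}\oplus i$ in flat charts, and $\xi=d\Pi(X_H)-X_{b_0}$ satisfies $|\xi|<c$.
\item Over $\mcN$, in flat charts, $H$ is the sum of $b_0$ and a function on the fibre, so $\xi=0$ there. The induced Floer data in the fibres over $0$ and $\gamma$ are regular data for $G_0$ and $G_1$.
\item For large $|z|$ we have $H=G+b$, and $J_{t,z}$ depends only on $t$ and $\arg z$.
\end{enumerate}

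To construct $H$, begin with $G+b_0\circ\Pi$, which is smooth on $Y$ by (Y2). By (Y3), it induces $G$ over $0$ and $G^{(1)}$ over $\gamma$. Add $(b-b_0)\circ\Pi$, cut off between $r=\frac14$ and $r=\frac12$. Next add the perturbations which define $G_0$ and $G_1$, extended over $\mcN$ in flat charts and cut off outside $\mcN$. Now the orbits in $\{r\geq\frac12\}$ and those over $\mcN$ are nondegenerate. The others become so after a generic perturbation with compact support away from these two regions. All these terms can be taken so small that $|\xi|<c$. Regularity in (H3) is achieved by a generic choice of the almost complex structures in the fibres, which are unconstrained near the orbits.

\subsection{Control of the trajectories}

The first lemma allows us to pass between $Y$ and a closed manifold. The argument is the diameter estimate of Groman \cite{Gr}.

\begin{lem}\label{lem_confine}
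For each $E$ there is a compact set $Y_E\subset Y$, containing all orbits of $H$, with the following property. Embed $Y_E$ into a closed symplectic manifold $M$ of the same dimension, and extend $(H,J)$ from $Y_E$ to nondegenerate data on $M$. Then every stable trajectory of energy at most $E$ with one end at an orbit of $Y$ stays in $Y_E$.
\end{lem}

\begin{proof}
The graph of a Floer cylinder is a holomorphic curve in $\RR\times S^1\times M$ with the symplectic form $\omega-dH\wedge dt+d\sigma\wedge dt$. Its area over a $\sigma$-interval of length $\ell$ is at most $E+\ell$. By (H1) and (H4), the metrics $\omega(\cdot,J_t\cdot)$ on $Y$ are complete and have bounded geometry, and the flow of $H$ has bounded derivatives over bounded times. Trivializing by this flow shows that $\RR\times S^1\times Y$ is complete with bounded geometry as well. So the monotonicity lemma holds there with uniform constants.

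The slopes $\eps$ and $-\frac32$ are not periods. Hence, outside a compact set $C_0$, the flow over any time interval of length one moves each point by a distance of at least one. By Gronwall's inequality, there is $c_0>0$ such that $\|\dot x-X_H\|^2_{L^2}\geq c_0$ for each loop through a point of $Y\setminus C_0$. This estimate involves only a bounded neighbourhood of the flow line through that point.

Choose compact sets $C_0\subset C_1\subset C_2$ such that, in $\RR\times S^1\times Y$, the preimage of $\dd C_1$ has distance at least $d$ from those of $C_0$ and $Y\setminus C_2$. Take $Y_E$ so large that both estimates hold in $M$ at all points of $C_2$. Suppose that a cylinder of energy at most $E$ meets $\dd C_1$ at $\sigma_0$. On each side of $\sigma_0$, within distance $2E/c_0$, there is a loop with $\|\dd_\sigma u\|_{L^2}^2<c_0$. These two loops avoid $C_2\setminus C_0$. The graph between them is connected, has area at most $E+4E/c_0$, and has a point at distance at least $d$ from its boundary. For large $d$ this contradicts monotonicity.

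So all cylinders of the trajectory stay in $C_1$. The attached trees have area at most $E$, and by monotonicity they stay within a bounded distance of $C_1$. We enlarge $Y_E$ accordingly.
\end{proof}

We write $(x,0)$ and $(x,\gamma)$ for the orbits of $H$ which come from orbits $x$ of $G_0$ and $G_1$.

\begin{lem}\label{lem_base}
Consider a stable trajectory in $Y$ each of whose two ends lies over $0$ or over $\gamma$. Then all its intermediate orbits lie over $0$ or $\gamma$. If both ends lie over the same loop, then the trajectory lies over this loop and has no spheres. In that case, an unbroken cylinder is regular and has the same index as in the fibre.
\end{lem}

\begin{proof}
For a Floer cylinder $u$, put $v=\Pi\circ u$ and $e=\dd_tv-X_{b_0}$. By (H2), we have $i\,\dd_\sigma v=e-\xi$ wherever $\zeta(v)>0$. Since $\zeta=1$ on the support of $db_0$,
\[
 \frac d{d\sigma}\mcB(u(\sigma,\cdot))=\int\zeta\,\omega_\CC(\dd_\sigma v,e)\,dt=\langle e-\xi,e\rangle_\zeta .
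\]
Assume that $\mcB(u(\sigma,\cdot))\in\mcI$. If $\|e\|_\zeta>c$, the derivative is positive. Otherwise $\xi=0$ along the loop by Lemma~\ref{lem_gap}. So the derivative is nonnegative, and it vanishes only if $v(\sigma,\cdot)$ is $0$ or $\gamma$. In particular, the orbits of $H$ with $\mcB\in\mcI$ lie over $0$ or $\gamma$.

Along the given trajectory, $\mcB$ starts and ends in the interior of $\mcI$. It is therefore monotone and stays in $\mcI$. This proves the claims about orbits and cylinders. A holomorphic sphere has $\int\Pi^*d\eta=0$, with a nonnegative integrand. If it meets a fibre over a point where $\zeta>0$, it is thus contained in this fibre, and it is constant by exactness.

Finally, by (H3) the linearized operator of a cylinder over $0$ or $\gamma$ is block triangular. One diagonal block is the operator in the fibre. The other belongs to the trivial cylinder over a nondegenerate orbit of $b_0$ and is invertible.
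\end{proof}

The triangular form also identifies the orientation line of $(x,\gamma)$ with the tensor product of those of $x$ and $\gamma$, and similarly over $0$. So the signed counts agree with those in the fibre, up to a sign which depends only on the parity of $x$.

\begin{lem}\label{lem_top}
Let $q\in Q$. A stable trajectory in $Y$ from $(x,0)$ to $(q,\gamma)$ exists only if $x=q$. It is then of the form $(q,v)$, where $v$ is a Floer cylinder for $b$ from $0$ to $\gamma$, and it is regular.
\end{lem}

\begin{proof}
Choose a nondecreasing function $\chi(r)$ which vanishes for $r\leq\frac12$ and equals $r$ for $r\geq\frac34$. By (Y2), $\chi\alpha$ is a smooth form on $Y$. By (H1), its differential $\Omega$ is nonnegative on complex lines, and $\iota_{X_H}\Omega=-dG^\chi$. Here $G^\chi$ equals $G$ for $r\geq\frac34$, has derivative $\chi'G'$ on $[\frac12,\frac34]$, and is constant for $r\leq\frac12$. Since $G'<0$ on $[\frac12,\frac34]$, the minimum of $G^\chi$ is attained exactly over $Q$.

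The functional $\mcC(x)=\int x^*(\chi\alpha)-\int G^\chi(x)\,dt$ satisfies
\[
 \frac d{d\sigma}\mcC(u(\sigma,\cdot))=\int\Omega(\dd_\sigma u,J_t\dd_\sigma u)\,dt\geq0 .
\]
But $\mcC(x,0)\leq-\min G=\mcC(q,\gamma)$. So $\mcC$ is constant along the trajectory, and the fibre component of $\dd_\sigma u$ vanishes wherever $r\geq\frac34$. Starting from the end at $(q,\gamma)$, we see that all cylinders lie in $\{q\}\times\CC$. An attached sphere has $\int\Omega=0$, so it lies in $\{q\}\times\CC$ too and is constant. There is no breaking, because $b$ has no orbit of intermediate action. The linearized operator is the sum of an invertible operator and the operator of $v$.
\end{proof}

\subsection{The principal class}

\begin{prop}\label{prop_principal}
There is a principal class $s\in F_1(\eps)$ with integer coefficients and of even product degree.
\end{prop}

\begin{proof}
For orbits $x$ of $G_0$ and $x'$ of $G_1$, put
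\[
 E(x,x')=E_0+\mcA_{G_0}(x)-\mcA_{G_1}(x').
\]
Note that $E(q,q)=E_0$. Let $E$ exceed all these numbers and all action differences of $G_0$ and of $G_1$. Take $Y_E$ and $M$ as in Lemma~\ref{lem_confine}. The proof of that lemma applies in $Y$ as well, so the relevant trajectories in $M$ and in $Y$ are the same. With the integers of Theorem~\ref{thm_BX}, define
\[
 \Phi\colon CF(G_0)\to CF(G_1),\qquad \Phi(x)=\sum_{x'}n\big((x,0),(x',\gamma);E(x,x')\big)\,x' .
\]
The sum is over those $x'$ for which $(x',\gamma)$ is contractible in $M$. They span a direct summand of the complex $CF(G_1)$.

Apply Theorem~\ref{thm_BX}(i) to $(x,0)$, $(x',\gamma)$ and the energy $E(x,x')$. By (ii), each nonzero term comes from a broken stable trajectory. By Lemmas~\ref{lem_confine} and~\ref{lem_base}, its intermediate orbit has the form $(x'',0)$ or $(x'',\gamma)$. In the first case, (iii) shows that the first factor is a coefficient of the differential of $G_0$. Its energy is $\mcA_{G_0}(x)-\mcA_{G_0}(x'')$, so the second factor has energy $E(x'',x')$ and is a coefficient of $\Phi$. In the second case, the factors are coefficients of $\Phi$ and of the differential of $G_1$, for the same reason. Thus $\dd\Phi=\pm\Phi\dd$ on chains of a fixed parity.

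By Lemma~\ref{lem_top} and \eqref{eq_base}, the coefficient of $q\in Q$ in $\Phi(x)$ is $\pm1$ for $x=q$ and zero otherwise. The unit of $H^*(W)=HF(G_0)$ restricts to $1\in H^0(\Sigma)$, so it is principal. By \eqref{eq_criterion}, its image $s$ under $\Phi$ is principal too. It has the parity of the orbits $q$, and these have even product degree because a loop shifts indices by even numbers.
\end{proof}

\subsection{The module structure}

\begin{proof}[Proof of Theorem~\ref{thm_main}]
By \eqref{eq_shift}, the class of Proposition~\ref{prop_principal} lies in $SH^{(-\infty,1+\eps)}(W;\ZZ)$. It stays principal over $R$. Lemma~\ref{lem_iso} and \eqref{eq_shift} give the isomorphisms in (a). In the limit, multiplication by $f(s)$ is bijective on $\vSH(W)$, so $f(s)$ is a unit.

For (b) we use a Noetherian argument, as in \cite{GP,Po}. Put $P_k=SH^{(-\infty,k-\eps')}(W)$ and $P=\bigoplus_{k\geq1}P_k$. This is a graded module over $R[s,t]$, where $t\colon P_k\to P_{k+1}$ enlarges the window. For $0<j<k$ there are exact triangles
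\begin{equation}\label{eq_triangle}
 P_{k-j}\stackrel{t^j}{\longrightarrow}P_k\stackrel f\longrightarrow\vSH^{[k-j,k)}\longrightarrow P_{k-j}
\end{equation}
which commute with $s$. The case $j=1$ embeds $\bigoplus_{k\geq2}P_k/tP_{k-1}$ into $\bigoplus_{k\geq2}\vSH^{[k-1,k)}$. By (a), the latter is the finitely generated $R[s]$-module $\vSH^{[1,2)}\otimes_RR[s]$. Also $P_1$ is finitely generated over $R$. Since $R[s]$ is Noetherian, $P/tP$ is finitely generated over $R[s]$. By induction on $k$, lifts of its generators generate $P$ over $R[s,t]$. As $SH(W)=P/(t-1)P$, this proves (b).

For (c), consider $\bar P=P/(s-1)P$, the direct limit of the $P_k$ along $s$. It is finitely generated over $R[t]$. By (a), the direct limit of \eqref{eq_triangle} along $s$ gives exact sequences
\begin{equation}\label{eq_short}
 0\longrightarrow\bar P/t^j\bar P\longrightarrow\vSH^{[-j,0)}\longrightarrow\ker(t^j|\bar P)\longrightarrow0 ,
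\end{equation}
in which $x\in P_k$ is sent to $s^{-k}f(x)$. The passage from $j+1$ to $j$ is the projection on the left and multiplication by $t$ on the right. A fixed power of $t$ kills all the kernels, so their inverse limit vanishes. Hence
\[
 \varprojlim_j\vSH^{[-j,0)}=\varprojlim_j\bar P/t^j\bar P=\bar P\otimes_{R[t]}R[[t]].
\]
Under the isomorphisms (a), raising the upper end of the window by one is multiplication by $t$. Therefore $\vSH(W)=\bar P\otimes_{R[t]}R((t))$. Finally, $\bar P[t^{-1}]$ and $SH(W)[s^{-1}]$ are both the part of $P[s^{-1},t^{-1}]$ with $k=0$. Under this identification, $t$ corresponds to $s^{-1}$. This proves (c).

In the situation of (d), the homogeneous component of $s$ which contains the orbit $q$ is again principal, and it has product degree $2I(g)$. We use it in place of $s$. Then $\bar P$ is graded, and $t$ has degree $-2I(g)$. If $I(g)\neq0$, the submodule $t^j\bar P$ vanishes in any fixed degree for large $j$. So no completion occurs in the degreewise limit, and $\vSH_*(W)=\bar P[t^{-1}]$.
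\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor_main}]
Over a field, Theorem~\ref{thm_main}(c) shows that $\ker f$ is the $\kk[s]$-torsion submodule and that $d$ is the rank of $SH(W)$. The quotient is finitely generated and torsion-free, hence free. The number $d$ is also the rank of $\bar P$ over $\kk[t]$, so \eqref{eq_short} with $j=1$ gives
\[
 \dim_\kk\vSH^{[0,1)}=\dim_\kk\vSH^{[-1,0)}=d+2\dim_\kk\ker(t|\bar P).
\]
If $s$ has nonzero degree, every graded $\kk[s,s^{-1}]$-module is free. This proves (a).

The torsion subgroup of $SH(W;\ZZ)$ is a $\ZZ[s]$-submodule. So it is finitely generated and killed by one integer. The same integer works for $\vSH(W;\ZZ)$, because $\ZZ((s^{-1}))$ is flat over $\ZZ[s]$.
\end{proof}

\section{Positive loops of contactomorphisms}\label{sec_loops}

Now let $g$ be a positive loop. We assume that $c_1(W)=0$, that $\Sigma$ is connected, and that $\kk$ has characteristic $p>0$. Write $I=I(g)$ for the Maslov index of the loop $t\mapsto dg_t$ with respect to the trivialization of the canonical bundle. Applying $g$ to an orbit raises its index by $2I$, so the element $z$ of Lemma~\ref{lem_level} has product degree $2I$.

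We use the following facts from \cite{MU,Ul}. Floer homology is defined for Hamiltonians which are homogeneous at infinity and have no $1$-periodic orbits there. It depends only on the Hamiltonian at infinity, and it is unchanged under homotopies of the flow with fixed endpoints. An inequality at infinity gives a functorial continuation map, and the direct limit is $SH(W)$. Since $g$ is positive, it follows that $SH(W)$ is a direct limit of groups $F_k(\eps)$ with $k\to\infty$.

\subsection{Degrees}

\begin{lem}\label{lem_degrees}
Assume $I\neq0$. There is a constant $C$ such that, for all $k\geq0$, the part of $F_k(\eps)$ in product degree $d$ has dimension at most $C$ and vanishes unless $-C\leq d/2I\leq k+C$.
\end{lem}

\begin{proof}
The support of $\tau$ lies in a compact band of the symplectization. Conjugate $\psi_t$ by the Liouville flow for the times $0,T,\dots,(k-1)T$, with $T$ large. This gives isotopies whose time-one maps $\tau_1,\dots,\tau_k$ are supported in disjoint bands. Their product equals $g_t^k$ at infinity, and this loop is homotopic to $g_{kt}$. So $F_k(\eps)$ can be computed from $\tau_1\cdots\tau_k$ composed with the flow of $\eps r$, smoothed near the skeleton.

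This flow commutes with the Liouville flow and has no fixed points between or beyond the bands. Perturb near the skeleton and in the first band, and use the conjugate perturbations in the other bands. The generators then form a fixed finite set near the skeleton, together with $k$ copies of a second fixed finite set. On the $i$-th band, the $i-1$ inner isotopies act by the loop $g$ and the outer ones act trivially. So the degrees of the $i$-th copy are those of the first, shifted by $2(i-1)I$. Both claims follow.
\end{proof}

\subsection{Lifting by $p$-th powers}

\begin{prop}\label{prop_frobenius}
Assume $I\neq0$. For every sufficiently large power $N$ of $p$, the group $F_N(\eps)$ contains a homogeneous class with leading term $z^N$.
\end{prop}

\begin{proof}
We first show that for each $a>\eps$, the element $z^N$ lifts to $A_N^{(-a,0]}$ for all large powers $N$ of $p$. Suppose that $x\in A_k^{(-a_1,0]}$ is a homogeneous lift of $z^k$, and let $a_1<a_2<2a_1$. By (P3), $\bigoplus_lA_l^{(-a_2,-a_1)}$ is a bimodule over $\bigoplus_lA_l^{(-a_1,0]}$. The connecting map
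\[
 D\colon A_l^{(-a_1,0]}\to A_l^{(-a_2,-a_1)}
\]
is a derivation, because the product comes from a filtered chain map. The classes $x$ and $Dx$ have the same twist and $x$ is even, so they commute. Hence $D(x^p)=p\,x^{p-1}Dx=0$, and $x^p$ lifts to $A_{pk}^{(-a_2,0]}$. We start with $x=z$ and $a_1=\eps$ and repeat this step with $a_2\geq\frac32a_1$. This proves the first claim.

The isotopy $g_{-jt}\varphi^t_{\eps r}$ is generated by $-jK_{-jt}+\eps\,r\circ g_{-jt}^{-1}$. Since $g$ is positive, we can fix an integer $j>C+1$ and then a number $a$ such that this Hamiltonian lies between $-ar$ and $-\eps r$. These inequalities persist when all three flows are composed with $g_{Nt}$. So for every $N$, the continuation map factors as
\[
 F_N(-a)\longrightarrow F_{N-j}(\eps)\longrightarrow F_N(-\eps).
\]
Take a power $N\geq j$ of $p$ for which $z^N$ lifts to $A_N^{(-a,0]}$. By (P2), the obstruction to lifting $z^N$ to $F_N(\eps)$ is a class in $F_N(-\eps)$ of product degree $2NI-1$. By naturality, it comes from $F_N(-a)$. The middle group vanishes in this degree by Lemma~\ref{lem_degrees}, so the obstruction is zero.
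\end{proof}

\subsection{Back to the untwisted groups}

Put $A_k=\varinjlim_b\varprojlim_aA_k^{(a,b)}$, with the limits taken in each degree. The identification \eqref{eq_shift} is no longer available, because $g$ need not preserve $r$. This is why we allowed a thick bottom $S$. Choose $r_0$ and then $L$ so large that the level $\Sigma'=\{r=r_0\}$ satisfies $g_t^{-1}(\Sigma')\subset S$ for all $t$.

\begin{lem}\label{lem_untwist}
There is a unital homomorphism of graded rings $\bigoplus_kA_k\to\vSH_*(W)$.
\end{lem}

\begin{proof}
By rescaling, we may define $\vSH_*(W)$ with $\bigvee$-shaped Hamiltonians $H'$ whose bottom is $\Sigma'$. We may also flatten all Hamiltonians at a very large radius and cut off $\kappa$ beyond it. The new orbits have action below any given window, and by the integrated maximum principle the cylinders and pairs of pants between the old orbits are unchanged \cite{CO}. So we can use the filtered Floer theory of Hamiltonians which are constant at infinity \cite{FS}.

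By the choice of $S$, the function $H^{(k)}$ is bounded above on $\Sigma'$ independently of $H$. Hence $H^{(k)}\leq H'+C_k$ for all steep enough $H'$, with a constant $C_k$ independent of $H$. Monotone continuation gives maps $A_k^{(a,b)}\to\vSH^{(a+C_k,b+C_k)}$. In the limit we get a map $A_k\to\vSH_*(W)$ which does not depend on $C_k$. For $k=0$ it preserves the unit.

The product of classes for $H^{(k)}$ and $H^{(l)}$ takes values in the Floer homology of the concatenated flow, and it commutes with the monotone continuation to $H'$, $H'$ and $2H'$. The concatenated flow is $\psi_{\vartheta(t)}\varphi_H^{\nu(t)}$, where $(\vartheta,\nu)$ is the broken line through $(0,0)$, $(k,1)$ and $(k+l,2)$. The flow of $(2H)^{(k+l)}$ corresponds to the straight line. Straightening is a homotopy with fixed endpoints, and the induced isomorphism of filtered Floer homology turns this product into that of (P3). The Hamiltonians along the homotopy are
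\[
 \dot\vartheta\,\kappa_\vartheta+\dot\nu\,H\circ\psi_\vartheta^{-1},\qquad \dot\nu\geq0 .
\]
They are bounded above on $\Sigma'$ independently of $H$. So for steep $H'$ they all lie below $2H'$ plus a fixed constant, and the isomorphism commutes with continuation to this common upper bound. The constant disappears in the limit, which proves multiplicativity.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_loops}]
By Lemma~\ref{lem_degrees}, the groups $SH_d(W)$ are finite-dimensional and vanish when $d/I$ is very negative. In the Conley--Zehnder grading there is an exact sequence
\[
 SH^{-d}(W)\longrightarrow SH_d(W)\stackrel f\longrightarrow\vSH_d(W)\longrightarrow SH^{1-d}(W),
\]
in which $SH^d$ is the dual of $SH_d$, see \cite{CFO}. It shows that each $\vSH_d(W)$ is finite-dimensional and that $f$ is an isomorphism when $d/I$ is large.

The class of Proposition~\ref{prop_frobenius} is principal. By Lemma~\ref{lem_iso}, multiplication by it is an isomorphism $A_{-N}\to A_0$, so it has a right inverse. Lemma~\ref{lem_untwist} then gives a unit of $\vSH_*(W)$ of product degree $2NI$. For large $N$, this unit equals $f(s)$ for a homogeneous class $s\in SH_*(W)$.

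A basis of $\vSH_*(W)$ in $2N|I|$ consecutive degrees is now a finite basis over $\kk[s,s^{-1}]$. Multiplication by $s$ is an isomorphism $SH_d(W)\to SH_{d+2NI}(W)$ when $d/I$ is large, and the remaining degrees have finite total dimension. So $SH_*(W)$ is finitely generated over $\kk[s]$, and $f$ becomes an isomorphism after inverting $s$.
\end{proof}

\section{Examples}\label{sec_examples}

\subsection{Brieskorn manifolds}

Let $W$ be the Milnor fibre which fills the Brieskorn manifold $\Sigma(a_0,\dots,a_n)$, with $n\geq2$. The standard Reeb flow is periodic, and by \cite{Ue} its Maslov index is
\[
 I(g)=\operatorname{lcm}(a_0,\dots,a_n)\Big(\sum_j\frac1{a_j}-1\Big).
\]
If $\sum_j1/a_j\neq1$, then $\vSH_*(W;\ZZ)$ is finitely generated over $\ZZ[s,s^{-1}]$ and has period $2I(g)$. Over $\ZZ_2$, or any other field, it is free. If $\sum_j1/a_j=1$, then Theorem~\ref{thm_main}(a) shows that only finitely many degrees occur. So $\vSH_*=\vSH$, and with $\ZZ_2$-coefficients this has finite dimension over $\ZZ_2((s^{-1}))$. This is the conjecture made at the end of \cite{Ue}. It includes the exponents with $I(g)<0$, such as $(2,3,7)$, for which the indices of the Reeb orbits are unbounded below.

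\subsection{Cotangent bundles of spheres}

As a check, let $W=D^*S^n$ with $n$ even. By Viterbo's isomorphism \cite{Ab} and \cite{CJY},
\[
 SH_*(W;\ZZ)=\Lambda[b]\otimes\ZZ[a,v]/(a^2,ab,2av),\qquad |a|=-n,\quad |b|=-1,\quad |v|=2n-2 .
\]
The class $s$ has the degree of $v$. Finite generation over $\ZZ[s]$ forces $s=\pm v$ up to a nilpotent element. So Theorem~\ref{thm_main}(d) gives
\[
 \vSH_*(W;\ZZ)=\Lambda[b]\otimes\ZZ[a,v,v^{-1}]/(a^2,ab,2a).
\]
One period consists of $\ZZ\oplus\ZZ\oplus\ZZ_2$, in agreement with $H^*(S^*S^n;\ZZ)$. The rank $d$ is two over $\QQ$ and four over $\ZZ_2$, and in both cases the bound of Corollary~\ref{cor_main} is attained.

\begin{thebibliography}{CDK}

\bibitem[Ab]{Ab} M.~Abouzaid, \emph{Symplectic cohomology and Viterbo's theorem}, in: Free loop spaces in geometry and topology, EMS, 2015.

\bibitem[AF]{AF} P.~Albers and U.~Frauenfelder, \emph{A variational approach to Givental's nonlinear Maslov index}, Geom. Funct. Anal. 22 (2012).

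\bibitem[BKK]{BKK} J.~Bae, J.~Kang and S.~Kim, \emph{Rabinowitz Floer homology for prequantization bundles and Floer Gysin sequence}, arXiv:2311.17866.

\bibitem[BX1]{BX1} S.~Bai and G.~Xu, \emph{Arnold conjecture over integers}, arXiv:2209.08599.

\bibitem[BX2]{BX2} S.~Bai and G.~Xu, \emph{Integral Hamiltonian Floer theory: Foundations}, arXiv:2606.15847.

\bibitem[CDK]{CDK} R.~Chiang, F.~Ding and O.~van Koert, \emph{Open books for Boothby--Wang bundles, fibered Dehn twists and the mean Euler characteristic}, J. Symplectic Geom. 12 (2014).

\bibitem[CFO]{CFO} K.~Cieliebak, U.~Frauenfelder and A.~Oancea, \emph{Rabinowitz Floer homology and symplectic homology}, Ann. Sci. \'Ec. Norm. Sup\'er. 43 (2010).

\bibitem[CO]{CO} K.~Cieliebak and A.~Oancea, \emph{Symplectic homology and the Eilenberg--Steenrod axioms}, Algebr. Geom. Topol. 18 (2018).

\bibitem[CJY]{CJY} R.~Cohen, J.~Jones and J.~Yan, \emph{The loop homology algebra of spheres and projective spaces}, Progr. Math. 215, Birkh\"auser, 2004.

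\bibitem[FS]{FS} U.~Frauenfelder and F.~Schlenk, \emph{Hamiltonian dynamics on convex symplectic manifolds}, Israel J. Math. 159 (2007).

\bibitem[FO]{FO} K.~Fukaya and K.~Ono, \emph{Floer homology and Gromov--Witten invariant over integer of general symplectic manifolds: summary}, Adv. Stud. Pure Math. 31 (2001).

\bibitem[GP]{GP} S.~Ganatra and D.~Pomerleano, \emph{Symplectic cohomology rings of affine varieties in the topological limit}, Geom. Funct. Anal. 30 (2020).

\bibitem[GS]{GS} E.~Gathercole and B.~Simeonov, \emph{On the symplectic cohomology of orbifold divisor complements}, arXiv:2611.14449.

\bibitem[Gr]{Gr} Y.~Groman, \emph{Floer theory and reduced cohomology on open manifolds}, Geom. Topol. 27 (2023).

\bibitem[LU]{LU} Y.~Lekili and K.~Ueda, \emph{Rabinowitz Fukaya categories as cluster categories}, arXiv:2406.15915.

\bibitem[McL]{McL} M.~McLean, \emph{Symplectic homology of Lefschetz fibrations and Floer homology of the monodromy map}, Selecta Math. 18 (2012).

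\bibitem[MU]{MU} W.~Merry and I.~Uljarevi\'c, \emph{Maximum principles in symplectic homology}, Israel J. Math. 229 (2019).

\bibitem[NP]{NP} K.~Niederkr\"uger and F.~Pasquotto, \emph{Resolution of symplectic cyclic orbifold singularities}, J. Symplectic Geom. 7 (2009), arXiv:0707.4141.

\bibitem[Po]{Po} D.~Pomerleano, \emph{Intrinsic mirror symmetry and categorical crepant resolutions}, arXiv:2103.01200.

\bibitem[Ri]{Ri} A.~Ritter, \emph{Floer theory for negative line bundles via Gromov--Witten invariants}, Adv. Math. 262 (2014).

\bibitem[Se1]{Se1} P.~Seidel, \emph{$\pi_1$ of symplectic automorphism groups and invertibles in quantum homology rings}, Geom. Funct. Anal. 7 (1997).

\bibitem[Se2]{Se2} P.~Seidel, \emph{A long exact sequence for symplectic Floer cohomology}, Topology 42 (2003).

\bibitem[Ue]{Ue} P.~Uebele, \emph{Periodic Reeb flows and products in symplectic homology}, arXiv:1512.06208.

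\bibitem[Ul]{Ul} I.~Uljarevi\'c, \emph{Floer homology of automorphisms of Liouville domains}, J. Symplectic Geom. 15 (2017).

\bibitem[We]{We} C.~Wendl, \emph{Automatic transversality and orbifolds of punctured holomorphic curves in dimension four}, Comment. Math. Helv. 85 (2010).

\end{thebibliography}

\end{document}
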